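\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Simple factors and homomorphisms of Jacobians in Kummer towers}
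\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cyclic covers $X_n\colon y^n=f$ of an arbitrary complex curve and show that the new part of the Jacobian of $X_n$ has a bounded number of simple factors. For two such towers, the pairs of characters which carry a homomorphism of Jacobians satisfy one of finitely many linear relations. Hence the Picard number of $X_n\times X_n'$ grows at most linearly. We also show that only finitely many isogeny classes of given dimension occur in the Jacobians of the abelian covers of the line with a fixed branch locus.
\end{abstract}

\section*{Introduction}
Let $X$ be a smooth projective complex curve and let $f$ be a non-constant rational function on $X$ which is not a proper power. The curves $X_n\colon y^n=f$ form the Kummer tower of $(X,f)$. Up to isogeny, $\Jac(X_n)$ is the product of the new parts of the $\Jac(X_d)$ with $d\mid n$. The new part of level $n$ has dimension $O(\varphi(n))$, where $\varphi$ is Euler's function. One would like to know how these abelian varieties split and which isogenies exist between their factors. For two towers, this governs the Picard number $\rho(X_n\times X_n')$. Hodge theory only gives a bound of order $n^2$, and in positive characteristic this order is attained.

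The classical case is that of the quotients of Fermat curves. Their simple factors and isogenies were determined by Koblitz and Rohrlich \cite{KR} and by Aoki \cite{Aoki}, using complex multiplication. Zarhin \cite{Zarhin} computed the endomorphism algebra when $n$ is a prime power and $f$ is a polynomial with large Galois group; see also \cite{UZ}. For an arbitrary polynomial $f$ on $X=\PP^1$, Occhipinti and Ulmer \cite{OU} showed that only finitely many isogeny classes of given dimension occur in the tower. For a general pair $(X,f)$, Hodge numbers are of no help: if the zeros and poles of $f$ are simple, they are the same for all non-trivial characters.

Recently, Mordell--Weil groups over abelian extensions of function fields of complex curves were studied in \cite{MW}. It is proved there, among other things, that they stabilise in every Kummer tower. Thus a \emph{fixed} abelian variety occurs in only finitely many new parts. By the rank formula of \cite{Ulmer}, such a statement also bears on the homomorphisms which commute with the covering group. An arbitrary homomorphism, however, may relate any character to any other one. It lives in a two-parameter tower over the surface $X\times X'$.

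In this paper we treat all homomorphisms, for arbitrary curves and functions. We show that every simple factor of the new part of $\Jac(X_n)$ has dimension at least $c\,\varphi(n)$, where $c>0$ depends only on $(X,f)$ (Theorem~\ref{ThmFactors}), and that
\[ \rho(X_n\times X_n')=O(n) \]
(Theorem~\ref{ThmPicard}). Both orders of magnitude are optimal. We also extend the finiteness theorem of \cite{OU} to any curve and to roots of several functions (Theorem~\ref{ThmSeveral}). Only the last corollary, which refines the bound on $\rho$ to a formula with periodic coefficients, depends on \cite{MW}.

The proof uses a prime $p$ of size about $\log n$. The Frobenius of Deligne and Illusie \cite{DI} turns a homomorphism into a sequence of linear maps over $\FF_p$, which is determined by its first term and by the base $p$ digits of the two characters. Compatibility with the Hodge filtrations forbids a positive proportion of the digits at many steps, and this contradicts the equidistribution of Galois orbits. The idea of deriving finiteness statements from a lifting modulo $p^2$ goes back to Raynaud \cite{Raynaud}.

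\section{Kummer covers}
Let $X$ be a smooth connected projective curve over $\CC$. Let $f_1,\dots,f_m$ be rational functions whose classes form a basis of a saturated subgroup of $\CC(X)^*/\CC^*$, where $m\ge1$. Adjoining the $n$-th roots of all $f_i$ gives a connected Galois cover $\pi\colon X_n\to X$ with group $\mu_n^m$.

Let $S$ be the set of zeros and poles of the $f_i$, regarded as a reduced divisor. For $t\in\RR^m$ put
\[ D_t:=\sum_i t_i\operatorname{div}(f_i)=\sum_{s\in S}\ell_s(t)\,s. \]
The $\ell_s$ are non-zero integral linear forms which span the dual of $\RR^m$. We call the hyperplanes $\ell_s=k$, $k\in\ZZ$, \emph{walls} and the components of their complement \emph{cells}. The divisor $\lfloor D_t\rfloor$ is constant on a cell $I$; we denote it by $E_I$. Note that
\begin{equation}\label{EqDeg}
\deg E_I<0<\deg(S+E_I),\qquad E_{-I}=-E_I-S .
\end{equation}

For $\alpha\in\QQ^m$ write $f^\alpha=\prod f_i^{\alpha_i}$. The \emph{order} of $\alpha$ is that of its class modulo $\ZZ^m$, for which we use the same letter. We have
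\[ \pi_*\calO_{X_n}=\bigoplus_{\alpha\in\frac1n\ZZ^m/\ZZ^m} f^\alpha\,\calO_X(\lfloor D_\alpha\rfloor),
\qquad H^1(X_n,\CC)=\bigoplus_\alpha V_\alpha . \]
The eigenspace $V_\alpha$ does not depend on $n$, and its dimension is at most
\[ r:=\deg\Omega^1_X(S). \]
If $\alpha$ lies in a cell $I$, then $\dim V_\alpha=r$, and the corresponding summand of the de Rham complex of $X_n$ is
\begin{equation}\label{EqDR}
f^\alpha\,\calO_X(E_I)\xrightarrow{\ d\ } f^\alpha\,\Omega^1_X(S+E_I).
\end{equation}

The \emph{orbit} of $\alpha$ is the set of generators of the subgroup generated by $\alpha$ in $\QQ^m/\ZZ^m$. Let $A_\alpha$ be the isogeny factor of $\Jac(X_n)$ whose first cohomology is the sum of the eigenspaces over this orbit. For $m=1$, the factor $A_{1/n}$ is the new part of $\Jac(X_n)$.

Let $(X',f'_1,\dots,f'_{m'})$ be a second datum of this kind; the objects attached to it carry a prime. The space
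\[ \Hom(\Jac(X_n),\Jac(X'_n))\otimes\CC\ \subset\ \Hom\bigl(H^1(X_n',\CC),H^1(X_n,\CC)\bigr) \]
is stable under both covering groups. So it is the direct sum of its intersections with the spaces $\Hom(V'_\beta,V_\alpha)$. Let $\mu(\alpha,\beta)$ be the dimension of this intersection. Pulling back and pushing forward shows that it is independent of $n$. We call the pair $(\alpha,\beta)$ \emph{linked} if $\mu(\alpha,\beta)>0$.

\begin{lemma}\label{LemLinked}
\begin{itemize}
\item[\rm(i)] If $(\alpha,\beta)$ is linked, then so is every pair in its orbit, and so is $(\beta,\alpha)$ for the data taken in the opposite order. Moreover, $A_\alpha$ and $A'_\beta$ have a common simple factor.
\item[\rm(ii)] Let the two data be equal. If $\alpha$ has order $n$ and $B$ is a simple factor of $A_\alpha$, then the orbit of $\alpha$ has a subset with at least $\varphi(n)/(2\dim B)$ elements, any two of which are linked.
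\end{itemize}
\end{lemma}

\begin{proof}
(i) The homomorphisms form a rational representation of $\mu_n^{m+m'}$, so conjugate characters have equal multiplicities. Transposition shows that $(-\beta,-\alpha)$ is linked, and hence so is $(\beta,\alpha)$. Finally, $\Hom(A_\alpha,A'_\beta)\neq0$.

(ii) Let $A$ be the largest abelian subvariety of $A_\alpha$ which is isogenous to a power of $B$. The algebra $\End(A)\otimes\CC$ is a product of matrix algebras, one for each complex embedding of the centre of $\End(B)\otimes\QQ$. There are at most $2\dim B$ of them. The covering group acts on $A$, and each $\beta$ in the orbit of $\alpha$ occurs in $H^1(A,\CC)$. So it defines a non-zero idempotent $e_\beta\in\End(A)\otimes\CC$. If $e_\beta$ and $e_{\gamma}$ have non-zero components in the same matrix algebra, then $e_\beta(\End(A)\otimes\CC)e_{\gamma}\ne0$.
\end{proof}

We use the maximum norm on real vector spaces. Fix $L\ge1$ such that $|t|\ge L$ implies $\frac12\sum_s|\ell_s(t)|>r$, and likewise for $X'$. A \emph{gallery} is a sequence $t_0,\dots,t_k$ of points off the walls, lying in this order on a line, such that consecutive points are separated by at most one wall and $|t_k-t_0|\ge L$.

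\section{Hodge filtrations modulo $p$}
We spread out both data over a finitely generated subring $R\subset\CC$. We may assume the following for $X$, and likewise for $X'$. The curve is smooth and projective over $R$, the points of $S$ are disjoint sections, and the $f_i$ have the same divisors as over $\CC$. If $m=1$, we also arrange that $f=f_1$ is a finite map to $\PP^1_R$ whose degree is invertible, and that on no geometric fibre $f$ is a proper power. The last condition says that finitely many line bundles $\calO(\frac1b\operatorname{div}f)$ have no sections, so it holds after localising $R$.

The next lemma is a quantitative form of the embedding theorem of Cassels \cite{Cassels}.

\begin{lemma}\label{LemPrime}
There is a constant $c_0$ such that, for every large $n$, the ring $R$ embeds into $\ZZ_p$ for some prime $p\nmid n$ with $\log n\le p\le c_0\log n$.
\end{lemma}

\begin{proof}
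After localising, $R=\ZZ[z_1,\dots,z_k,1/h][\theta]/(P)$, where $P$ is monic with invertible discriminant. Choose $a\in\ZZ^k$ with $h(a)\neq0$. By Chebotarev's theorem, the primes $p\nmid h(a)$ modulo which $P(a,\theta)$ splits have positive density. For such a prime, send the $z_i$ to algebraically independent $p$-adic integers congruent to the $a_i$ and apply Hensel's lemma. This gives an embedding. If $c_0$ is large, the product of these primes in $[\log n,c_0\log n]$ exceeds $n$ for all large $n$.
\end{proof}

Fix an embedding $R\to\ZZ_p$ with $p$ odd. In the rest of this section, all sheaves are on the special fibre of $X$. For a divisor $E$ supported on $S$, consider the complex
\[ \calK(E):=\bigl[\calO(E)\xrightarrow{\ d\ }\Omega^1(S+E)\bigr]. \]
For a cell $I$ put
\[ G(I):=H^0(\Omega^1(S+E_I))\oplus H^1(\calO(E_I)),\qquad W(I):=\HH^1(\calK(pE_I)). \]
We regard $G(I)$ as a graded vector space.

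If $s$ has coefficient $k$ in $E$, then the differential of $\calK(E+s)/\calK(E)$ is multiplication by $-(k+1)$. Therefore the inclusions induce isomorphisms
\begin{equation}\label{EqBox}
W(I)\cong\HH^1(\calK(E))\qquad\text{for } pE_I\le E\le pE_I+(p-1)S .
\end{equation}
This applies to $E=\lfloor D_t\rfloor$ for every $t\in pI$. If such a point $t$ lies in a cell $I_1$, then \eqref{EqDeg} gives an exact sequence
\[ 0\to H^0(\Omega^1(S+E_{I_1}))\to W(I)\to H^1(\calO(E_{I_1}))\to0 . \]
Let $F(t)\subset W(I)$ be the image of the first map. It depends only on $I_1$. In this way the single space $W(I)$ carries a two-step filtration for each cell $I_1\subset pI$, with associated graded space $G(I_1)$.

\begin{lemma}\label{LemGallery}
For a gallery $t_0,\dots,t_k$ in $pI$ we have
\[ \bigcap_i F(t_i)=0\qquad\text{and}\qquad\sum_i F(t_i)=W(I). \]
\end{lemma}

\begin{proof}
Put $E_i=\lfloor D_{t_i}\rfloor$. An element of the intersection is represented by forms $\omega_i\in H^0(\Omega^1(S+E_i))$. We claim that $\omega_i=\omega_{i+1}$. This is clear if $t_i$ and $t_{i+1}$ lie in the same cell. Otherwise, the segment between them meets exactly one wall, in a point $t$, and $\max(E_i,E_{i+1})=\lfloor D_t\rfloor$. By \eqref{EqBox},
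\[ \omega_i-\omega_{i+1}=dh\qquad\text{with } h\in H^0(\calO(\lfloor D_t\rfloor)). \]
If $h\neq0$, then $D_t$ is integral and $\operatorname{div}h=-D_t$, because $\deg D_t=0$. For $m\ge2$ this is impossible, since $t$ lies on only one wall.

For $m=1$ it forces $t\in\ZZ$, since $f$ is not a proper power. So $h$ is a constant multiple of $f^{-t}$. The trace of $\omega_i$ along $f$ has the form $P(f)\,df/f$ with a Laurent polynomial $P$. The bounds on $\omega_i$ above $0$ and $\infty$ show that each exponent $e$ occurring in $P$ satisfies $e\ge-t_i$ and $e\le-t_i$. As $t_i\notin\ZZ$, the trace vanishes. The same holds for $\omega_{i+1}$. Hence $\deg(f)\,dh=0$, and the claim follows.

The common form $\omega_i$ is a section of $\Omega^1(S+\min(E_0,E_k))$. The degree of this line bundle is at most
\[ r+\sum_s\min\bigl(\ell_s(t_0),\ell_s(t_k)\bigr)=r-\frac12\sum_s|\ell_s(t_k-t_0)|<0 . \]
This proves the first assertion.

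Multiplication and the trace on $\HH^2(\Omega^\bullet)$ define a pairing of $W(I)$ with $W(-I)$. It is compatible with the pairings of the complexes $\calK(E_i)$ and $\calK(-E_i-S)$, which are Serre dual to each other. So it is perfect, and $F(t_i)^\perp=F(-t_i)$. The second assertion thus follows from the first one for the gallery $-t_0,\dots,-t_k$.
\end{proof}

\section{Frobenius and homomorphisms}
Let $p\nmid n$. The tame cover $X_n$ is smooth and projective over $\ZZ_p$. The free module $H=H^1_{\rm dR}(X_n/\ZZ_p)$ is the direct sum of submodules $H_\alpha$, and for $\alpha$ off the walls $H_\alpha$ is computed by \eqref{EqDR}. Put $\Fil H=H^0(X_n,\Omega^1)$. The crystalline Frobenius $\Fr$ is $\ZZ_p$-linear and maps $H_\alpha$ to $H_{p\alpha}$. By \cite{Mazur},
\begin{equation}\label{EqMazur}
\Fr\bigl(H+p^{-1}\Fil H\bigr)=H .
\end{equation}
We denote reduction modulo $p$ by a bar. Then $p^{-1}\Fr$ on $\Fil H$ and $\Fr$ on $H/\Fil H$ induce an isomorphism $\gr\bar H_\alpha\to\bar H_{p\alpha}$.

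Let $\alpha\in\frac1n\ZZ^m$ lie in the cell $I$. Then $p\alpha$ is off the walls as well. Division by $f^\alpha$ identifies $\gr\bar H_\alpha$ with $G(I)$. Since $d(f^{p\alpha})=0$ modulo $p$, division by $f^{p\alpha}$ and \eqref{EqBox} identify $\bar H_{p\alpha}$ with $W(I)$, and its Hodge filtration with $F(p\alpha)$.

\begin{lemma}\label{LemFrob}
The resulting isomorphism $\Phi_I\colon G(I)\to W(I)$ depends neither on $n$ nor on $\alpha\in I$.
\end{lemma}

\begin{proof}
Cover the formal completion of $X$ by affine open sets $U_a$ with Frobenius lifts $\sigma_a$, such that $\sigma_a(z)=z^p$ for a local equation $z$ of $S$ whenever $U_a$ meets $S$. The functions $\sigma_a(f_i)/f_i^p$ lie in $1+p\calO$ and have canonical $n$-th roots. So the $\sigma_a$ extend to Frobenius lifts on $X_n$.

We use the cocycles of \cite[\S2]{DI}. For a regular form $\omega$ on $X_n$, the class of $p^{-1}\Fr(\omega)$ modulo $p$ is represented by
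\[ \bigl(p^{-1}\sigma_a^*\omega,\ h_{ab}(\omega)\bigr),\qquad
h_{ab}(y\,dz)=y^p\,\frac{\sigma_b(z)-\sigma_a(z)}{p}. \]
A cocycle $(y_{ab})$ of $\calO_{X_n}$ is mapped to $(0,y_{ab}^p)$.

Modulo $p$, all these expressions are $p$-linear: multiplying the argument by $f^\alpha$ multiplies the value by $f^{p\alpha}$. After dividing by these factors, we are left with the same formulas on $X$. They take values in $\calK(pE_I)$ and do not involve $\alpha$.
\end{proof}

\begin{proposition}\label{PropSequence}
Let $(\alpha,\beta)\in\QQ^m\times\QQ^{m'}$ be a linked pair of order prime to $p$, with $\alpha$ and $\beta$ off the walls. Let $I_j$ and $I'_j$ be the cells of $p^j\alpha$ and $p^j\beta$. Then there are non-zero graded maps $u_j\colon G'(I'_j)\to G(I_j)$, $j\ge0$, such that the maps
\[ w_j:=\Phi_{I_j}\circ u_j\circ(\Phi'_{I'_j})^{-1}\colon\ W'(I'_j)\to W(I_j) \]
satisfy
\begin{equation}\label{EqStrict}
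w_j\bigl(F'(p^{j+1}\beta)\bigr)=\im w_j\cap F(p^{j+1}\alpha),\qquad u_{j+1}=\gr w_j .
\end{equation}
Here $\gr$ is taken with respect to the two filtrations in \eqref{EqStrict}.
\end{proposition}

\begin{proof}
Let $n$ be the order of the pair. Extend the embedding of $R$ to an isomorphism $\CC\cong\overline{\QQ}_p$. The Jacobians of $X_n$ and $X'_n$ have good reduction. So their group $\Lambda$ of homomorphisms is defined over a finite unramified extension $K$ of $\QQ_p$, which we may assume to contain $\mu_n$. The $K$-span of $\Lambda$ in $\Hom(H',H)\otimes K$ is Galois stable. Hence it equals $N\otimes K$ for a subspace $N\subset\Hom(H',H)\otimes\QQ_p$. The elements of $N$ preserve the Hodge filtrations, and $N$ is the direct sum of its components for the pairs of characters.

Put $\psi(\xi)=\Fr\circ\,\xi\circ\Fr^{-1}$, and let $\sigma$ be the Frobenius automorphism of $K$. By functoriality of crystalline cohomology, the elements of $\Lambda$ are fixed by $\psi\otimes\sigma$. So $\psi\otimes1$ acts on $\Lambda$ as $\sigma^{-1}$ does. It follows that $\psi$ preserves $N$ and has finite order on it.

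Since the pair is linked, $N$ contains a map $\xi_0\colon H'_\beta\to H_\alpha$ with $\bar\xi_0\neq0$. Put $\xi_j=\psi^j(\xi_0)$. By \eqref{EqMazur} and induction, all $\xi_j$ are integral. Define $u_j=\gr\bar\xi_j$. Then Lemma~\ref{LemFrob} gives $\bar\xi_{j+1}=w_j$, and therefore
\[ \rk\bar\xi_{j+1}=\rk\gr\bar\xi_j\le\rk\bar\xi_j . \]
The sequence $(\xi_j)$ is periodic, so equality holds throughout. In particular, no $u_j$ is zero. A filtered map which has the same rank as its associated graded map is strict, and this is \eqref{EqStrict}.
\end{proof}

We choose $\xi_0$ once for each linked class modulo $\ZZ^{m+m'}$. We call $j$ a \emph{vanishing level} of $(\alpha,\beta)$ if the subspace in \eqref{EqStrict} is zero. This means that $\bar\xi_{j+1}$ kills the Hodge filtration, so it depends only on the class.

\section{Orbits and ladders}
This section is elementary. Fix finitely many non-zero integral linear forms on $\RR^d$. Together with $L$, they define walls, cells and galleries as before. Put $M=L+1$.

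Consider a sequence of cyclic subgroups $C\subset\RR^d/\ZZ^d$ of order $n\to\infty$ whose sets $\Theta$ of generators become equidistributed. We suppress the index of the sequence. Suppose that each term comes with a prime $p$ and an integer $J\geq1$ such that
\begin{equation}\label{EqSizes}
p\nmid n,\qquad p\ge\log n,\qquad J=O(\log p),\qquad p^{d(J+1)}\le n .
\end{equation}
Let $\tilde C$ and $\tilde\Theta$ be the preimages in $\RR^d$. Multiplication by $p$ permutes $\Theta$, and for large $n$ the set $\tilde\Theta$ meets no wall. By Minkowski's theorem, we can choose $\gamma\in\tilde C$ with $0<|\gamma|\le n^{-1/d}$.

A \emph{string} is a set of the form
\[ \{x+k\gamma \mid k\in\ZZ,\ 0\le k|\gamma|<M/p\},\qquad x\in\tilde C . \]
It meets a bounded number of cells, hence at most $p$ for large $n$. A \emph{ladder of level $j$} is a finite subset of $\tilde\Theta$ on a line parallel to $\gamma$ with the following properties:
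\begin{itemize}
\item for each $i$ with $0\le i\le j$, its image under multiplication by $p^i$ lies in one cell;
\item its image under multiplication by $p^{j+1}$ is a gallery.
\end{itemize}
From now on, levels range over $\{0,\dots,J-1\}$.

\begin{lemma}\label{LemTree}
Let $Q$ be a set of leaves of the rooted $p$-ary tree of depth $J$, and let $0<\eta<1$. Call a vertex thin if at least $\eta p$ of its children do not lead to a leaf in $Q$. If every leaf in $Q$ has at least $k$ thin ancestors, then $|Q|\le(1-\eta)^kp^J$.
\end{lemma}

\begin{proof}
Descend from the root, choosing uniformly among the children which lead to $Q$. Each leaf in $Q$ is reached with probability at least $p^{-J}(1-\eta)^{-k}$.
\end{proof}

\begin{proposition}\label{PropLadder}
For every $\delta>0$ there is an $\eta\in(0,1)$, depending only on $\delta$, $L$ and the linear forms, such that the following holds for large $n$. Let $\calE\subset\Theta$, and consider a family of subsets of $\tilde\Theta$ such that each string meets at most $N$ of them. Assume that every point $x\in\tilde\Theta$ over $\calE$ lies in a member $P$ of the family for which there are at least $2\delta J$ levels $j$ such that $x$ belongs to no ladder of level $j$ contained in $P$. Then
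\[ \frac{|\calE|}{|\Theta|}\le\frac14+2pN(1-\eta)^{\delta J}. \]
\end{proposition}

\begin{proof}
Put $v=\gamma/|\gamma|$, and let $0<\varepsilon<\frac12$ be small. Call $j$ \emph{regular} for $x\in\Theta$ if
\begin{itemize}
\item[(a)] for all $i\le j$, the point $p^ix$ has distance greater than $M/p$ from every wall;
\item[(b)] no point of the segment $p^{j+1}x+[-M,M]v$ is within $\varepsilon$ of two different walls.
\end{itemize}

The values of one of the linear forms on $\Theta$ are distributed evenly over the reduced fractions with some denominator $q>1$ dividing $n$. The proportion of these within $O(1/p)$ of an integer is $O(q/(p\varphi(q)))=O(\log\log n/p)$. So (a) fails for a proportion $O((\log p)^2/p)$ of $\Theta$.

The points of the torus within $2\varepsilon$ of two different walls form a polyhedral set of measure $O(\varepsilon^2)$. If (b) fails, then $p^{j+1}x$ lies in one of $O(1/\varepsilon)$ translates of this set. Equidistribution is uniform over translates. So (b) fails for a proportion $O(\varepsilon)+o(1)$ of $\Theta$.

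Fix $\varepsilon$ such that, for large $n$, each level is irregular for a proportion at most $\delta/4$ of $\Theta$. Then the set $\Theta^*$ of points with at most $\delta J$ irregular levels contains at least three quarters of $\Theta$. Put $\eta=\varepsilon/(2M)$.

Now fix a string and parametrise its line by length, so that it lies in $[0,M/p)$. Repeated subdivision of this interval into $p$ equal parts gives a $p$-ary tree, whose vertices of depth $j$ are intervals of length $Mp^{-j-1}$. Let $P$ be a member of the family and let $x\in P$ be a point of the string. Suppose that $j$ is regular for $x$ and that $x$ belongs to no ladder of level $j$ in $P$. We claim that the interval of depth $j$ containing $x$ has an open subinterval of length $\varepsilon p^{-j-1}$ in which no point of the string belongs to $P$.

Otherwise, consider the points of the string in this interval which belong to $P$. By (a), their multiples by $p^i$ lie in one cell for each $i\le j$. Their multiples by $p^{j+1}$ follow each other at distances at most $\varepsilon$ and span a length of at least $M-2\varepsilon\ge L$. By (b), they form a gallery. So we have found a ladder containing $x$, which proves the claim.

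For large $n$, this subinterval contains at least $\varepsilon p/M-2\ge\eta p$ children of the vertex. Consider the points of the string over $\calE\cap\Theta^*$ for which $P$ serves in the hypothesis, and let $Q$ be the set of leaves containing them. Each of these leaves has at least $\delta J$ thin ancestors, so $|Q|\le(1-\eta)^{\delta J}p^J$ by Lemma~\ref{LemTree}.

By \eqref{EqSizes}, the leaves have length at least $|\gamma|$. Hence the numbers of points of the string in any two leaves differ by a factor of at most $2$. Thus the proportion of the string lying over $\calE\cap\Theta^*$ is at most $2N(1-\eta)^{\delta J}$. Averaging over the initial point of the string gives the same bound for $|\calE\cap\Theta^*|/n$. Finally, $|\Theta|=\varphi(n)\ge n/p$ for large $n$.
\end{proof}

\section{Linked pairs}
Call a pair $(\alpha,\beta)$ \emph{balanced} if the order of each of its two entries is at most the square of the order of the other.

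\begin{proposition}\label{PropMain}
The balanced linked pairs lie in a finite union of proper closed subgroups of $(\RR/\ZZ)^{m+m'}$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of balanced linked pairs $x=(\alpha,\beta)$ such that each non-zero integral linear form $\lambda$ takes an integer value on only finitely many terms. Applying this to the multiples of $\lambda$, we see that the order $q$ of $\lambda(x)$ tends to infinity. Let $\Theta$ be the orbit of $x$. The average of $e^{2\pi i\lambda}$ over $\Theta$ has absolute value at most $1/\varphi(q)$. So $\Theta$ becomes equidistributed, and so does its projection $\Theta'$, the orbit of $\beta$. All points of $\Theta$ are linked, by Lemma~\ref{LemLinked}.

Let $n$ be the order of $x$. Choose $p$ by Lemma~\ref{LemPrime} and put $J=\lceil\kappa\log p\rceil$, where the constant $\kappa$ will be fixed at the end. Then $p^J=\exp(O((\log\log n)^2))$, whereas $\alpha$ and $\beta$ have order at least $n^{1/3}$. Hence \eqref{EqSizes} holds both for $\Theta$ and for $\Theta'$.

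On $\RR^{m+m'}$ we use the walls of both curves. Choose the vector $\gamma$ for $\Theta$. After passing to a subsequence and possibly exchanging the curves, we may assume that its norm is attained at one of the first $m$ coordinates. For $\Theta'$ we use the walls of $X'$ and a vector of its own.

Let $\eta_2$ be the constant of Proposition~\ref{PropLadder} for $\RR^{m'}$ and the parameter $\frac14$. Choose $0<\delta\le\frac14$ so small that
\begin{equation}\label{EqBinom}
\sum_{i\le2\delta J}\binom Ji\le(1-\eta_2)^{-J/8}\qquad\text{for all }J .
\end{equation}
Let $\eta_1$ be the constant for $\RR^{m+m'}$ and the parameter $\delta$. Let $\calE_1\subset\Theta$ be the set of points with at least $2\delta J$ non-vanishing levels, and let $\calE_2\subset\Theta'$ be the projection of $\Theta\setminus\calE_1$.

\medskip\noindent\textbf{The set $\calE_1$:}
Partition $\tilde\Theta$ according to the cells $I_0,I'_0$ and the map $u_0$ of Proposition~\ref{PropSequence}. A string meets at most $p^{rr'+1}$ parts. Consider a ladder of level $j$ in one part. By Lemma~\ref{LemFrob} and the recursion \eqref{EqStrict}, all its points have the same maps $u_0,\dots,u_j$, and hence the same map $w=w_j$.

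Let $(t_i,t_i')$ be the points of the corresponding gallery. We have
\[ w(F'(t'_i))=\im w\cap F(t_i)\qquad\text{for all }i. \]
The left side depends only on the cell of $t'_i$ and the right side only on the cell of $t_i$. From $i$ to $i+1$, at most one of these cells changes. So the subspace is independent of $i$. By our assumption on $\gamma$, the $t_i$ form a gallery, and Lemma~\ref{LemGallery} shows that the subspace is zero. Thus $j$ is a vanishing level for every point of the ladder. Proposition~\ref{PropLadder} gives
\[ \frac{|\calE_1|}{|\Theta|}\le\frac14+2p^{rr'+2}(1-\eta_1)^{\delta J}. \]

\medskip\noindent\textbf{The set $\calE_2$:}
Fix a cell $I'_0$, a proper graded subspace $K_0\subset G'(I'_0)$, and a set $T$ of levels which omits at most $2\delta J$ of them. For $y\in\tilde\Theta'\cap I'_0$, let $I'_j$ be the cell of $p^jy$. Define recursively
\[ K_{j+1}:=\gr\bigl(\Phi'_{I'_j}K_j\bigr)\subset G'(I'_{j+1}), \]
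using the filtration $F'(p^{j+1}y)$. These subspaces all have the same dimension, so they are proper. Let $P$ be the set of those $y$ for which
\[ F'(p^{j+1}y)\subset\Phi'_{I'_j}K_j\qquad\text{for all }j\in T . \]
The points of a ladder of level $j$ have the same $K_j$. By the second assertion of Lemma~\ref{LemGallery}, the set $P$ therefore contains no ladder of level $j$ for any $j\in T$. Note that $|T|\ge J/2$.

Every point over $\calE_2$ lies in one of the sets $P$. Indeed, complete it to a pair over $\Theta\setminus\calE_1$, let $T$ be the set of vanishing levels of this pair, and put $K_0=\ker u_0$. Since $w_j$ is strict, $\gr\ker w_j=\ker u_{j+1}$. By induction, $\Phi'_{I'_j}K_j=\ker w_j$ for all $j$, as required.

By \eqref{EqBinom}, a string meets at most $p^{r'^2+1}(1-\eta_2)^{-J/8}$ of the sets $P$. Proposition~\ref{PropLadder} gives
\[ \frac{|\calE_2|}{|\Theta'|}\le\frac14+2p^{r'^2+2}(1-\eta_2)^{J/8}. \]

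\medskip
The numbers $\delta,\eta_1,\eta_2$ do not depend on $\kappa$. If $\kappa$ is large, both proportions are eventually at most $\frac38$. But the fibres of $\Theta\to\Theta'$ all have the same size, so the two proportions add up to at least $1$. This is a contradiction.
\end{proof}

\section{Simple factors}
We first apply Proposition~\ref{PropMain} to two copies of the same datum. Any two points of one orbit form a balanced pair.

\begin{theorem}\label{ThmFactors}
Let $X$ be a smooth connected projective complex curve and let $f$ be a non-constant rational function on $X$ which is not a proper power. Let $X_n$ be the cover $y^n=f$. There is a constant $c>0$ such that, for all $n$, every simple factor of the new part of $\Jac(X_n)$ has dimension at least $c\,\varphi(n)$. In particular, the number of simple factors of the new part, counted with multiplicity, is bounded independently of $n$.
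\end{theorem}

\begin{proof}
By Proposition~\ref{PropMain}, each balanced linked pair satisfies one of finitely many non-trivial relations $a_i\alpha+b_i\beta=0$ in $\QQ/\ZZ$. Let $\alpha$ have order $n>\max|a_i|$. Then at most $\sum|b_i|$ points of its orbit are linked to $\alpha$. By Lemma~\ref{LemLinked}(ii), every simple factor $B$ of $A_{1/n}$ satisfies
\[ \varphi(n)\le2\dim B\cdot\sum_i|b_i|. \]
The finitely many remaining $n$ only affect the constant. The last statement follows from $\dim A_{1/n}\le r\varphi(n)/2$.
\end{proof}

\begin{theorem}\label{ThmSeveral}
Let $m$ be arbitrary and let $g\ge1$. There are only finitely many $\alpha\in\QQ^m/\ZZ^m$ for which $A_\alpha$ has a simple factor of dimension at most $g$.
\end{theorem}

\begin{proof}
We use induction on $m$, for all curves at once; for $m=0$ there is nothing to prove. Suppose that there are infinitely many such $\alpha$.

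Assume first that infinitely many of them lie in one proper closed subgroup. Then infinitely many lie in a coset $\alpha_0+T$, where $\alpha_0$ is torsion and $T$ is a proper subtorus. Pass to a cover $Y$ of $X$ on which $f^{\alpha_0}$ is rational. Saturate the group of monomials corresponding to $T$ in $\CC(Y)^*/\CC^*$. This gives a datum of smaller rank on $Y$, whose torus is a quotient of $T$ by a finite group. Pull-back embeds each eigenspace $V_{k\alpha}$ into the eigenspace of this datum for $k(\alpha-\alpha_0)$. So $A_\alpha$ is an isogeny factor of the abelian variety attached to $Y$ and $\alpha-\alpha_0$. This contradicts the induction hypothesis.

Otherwise, there is a sequence of such $\alpha$ along which the order of $\lambda(\alpha)$ tends to infinity for each non-zero integral form $\lambda$. Let $\Theta$ be the orbit of $\alpha$. Then the proportion of $\Theta\times\Theta$ which lies in a given proper closed subgroup tends to zero. By Proposition~\ref{PropMain}, so does the proportion of linked pairs. But this proportion is at least $1/(2g)^2$ by Lemma~\ref{LemLinked}(ii).
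\end{proof}

\begin{corollary}\label{CorLine}
Let $S\subset\PP^1(\CC)$ be finite and let $g\ge1$. In the Jacobians of the connected abelian covers of $\PP^1$ which are unramified outside $S$, only finitely many isogeny classes of simple abelian varieties of dimension at most $g$ occur, each with bounded multiplicity.
\end{corollary}

\begin{proof}
Take for the $f_i$ a basis of the units of $\PP^1\setminus S$ modulo constants. The Jacobian of such a cover is isogenous to a product of factors $A_\alpha$ belonging to distinct orbits.
\end{proof}

In particular, the covers in Corollary~\ref{CorLine} whose Jacobian is isogenous to a product of elliptic curves have bounded genus. This answers the question of Ekedahl and Serre \cite{ES} within each such family of covers.

\medskip\noindent\textbf{Example.}
Let $P$ be a non-constant squarefree polynomial with $P(0)\neq0$. Apply Theorem~\ref{ThmFactors} to the curve $z^2=P(u)$ and the function $u$, so that $X_n$ is the curve $z^2=P(t^n)$. The points of the elliptic curve
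\[ P(t^n)\,y^2=x^3+ax+b \]
over $\CC(t)$ define, up to torsion injectively, homomorphisms from $\Jac(X_n)$ to the curve $y^2=x^3+ax+b$. So their rank is bounded in terms of $P$ alone, uniformly in $n$ and in $a,b\in\CC$.

\section{Picard numbers}
We return to two data and assume that $m=m'=1$.

\begin{theorem}\label{ThmPicard}
Let $(X_n)$ and $(X'_n)$ be two Kummer towers as in Theorem~\ref{ThmFactors}. There are finitely many non-zero vectors $(a_i,b_i)\in\ZZ^2$ such that every linked pair satisfies $a_i\alpha+b_i\beta=0$ in $\QQ/\ZZ$ for some $i$. Consequently,
\[ \rho(X_n\times X'_n)=2+\rk\Hom(\Jac(X_n),\Jac(X'_n))=O(n). \]
\end{theorem}

\begin{proof}
Let $(\alpha,\beta)$ be linked, with entries of orders $k$ and $k'$. The varieties $A_\alpha$ and $A'_\beta$ have a common simple factor. So Theorem~\ref{ThmFactors} gives $c\,\varphi(k)\le r'\varphi(k')/2$, and there is a similar inequality in the other direction. Since $\varphi(k)\ge k^{2/3}$ for large $k$, all but finitely many linked pairs are balanced. The first statement now follows from Proposition~\ref{PropMain}. Each relation has $O(n)$ solutions of order dividing $n$, and $\mu(\alpha,\beta)\le rr'$.
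\end{proof}

If the two towers are equal and $r>0$, then $(\alpha,\alpha)$ is linked for every $\alpha$ off the walls. So linear growth does occur.

For the last statement we use the following theorem of \cite{MW}: \emph{if $A$ is an abelian variety over $\CC(u)$, then the union of the groups $A(\CC(u^{1/k}))$, $k\ge1$, is equal to one of them.}

\begin{corollary}
There are periodic functions $c_1,c_2$ with $\rho(X_n\times X'_n)=c_1(n)\,n+c_2(n)$ for all $n\ge1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmPicard}, the linked pairs lie in finitely many cosets
\[ (\alpha,\beta)=(\alpha_0+at,\ \beta_0+bt),\qquad t\in\QQ/\ZZ, \]
with $a,b$ coprime. Such a coset has $n$ or no points killed by $n$, depending periodically on $n$, and two different cosets have finite intersection. So it suffices to show that $\mu(\alpha,\beta)$ is constant on each coset for almost all $t$. If $ab=0$, it is zero for almost all $t$ by the preceding proof. Assume that $ab\neq0$.

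Put $Z=(X\setminus S)\times(X'\setminus S')$ and $u=f^af'^{-b}\colon Z\to\CC^*$. Let $\mathcal L_t$ be the local system of rank one defined by $f^\alpha f'^{-\beta}$. Let $N_t\subset H^2(Z,\mathcal L_t)$ be the span of the components of divisor classes on finite \'etale covers of $Z$. For almost all $t$, the K\"unneth formula gives $H^2(Z,\mathcal L_t)=V_\alpha\otimes V'_{-\beta}$ and $\dim N_t=\mu(\alpha,\beta)$.

Remove finitely many fibres of $u$ to obtain an open set $Z^\circ$ on which $u$ is a smooth fibre bundle. With coefficients in $\mathcal L_t$, we have an exact sequence
\[ 0\to H^1(Z)\to H^1(Z^\circ)\to H^2_{Z\setminus Z^\circ}(Z)\to H^2(Z)\to H^2(Z^\circ). \]
The third group is spanned by classes of components of the removed fibres. Its dimension is independent of $t$, because $u^t$ has no monodromy near these fibres. By semicontinuity, the first two groups have constant dimension for almost all $t$. Hence the kernel of the last map lies in $N_t$ and has constant dimension for almost all $t$. It remains to show that it equals $N_t$ for almost all $t$.

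Let $Z_0\to Z^\circ$ be a finite \'etale cover which trivialises $\mathcal L_0$, and let $Z_k\to Z_0$ be given by $u^{1/k}$. Let $A$ be the Jacobian of the smooth compactification of the generic fibre of $u$ on $Z_0$. The components of the fibres of $Z_k$ are pulled back from points of an affine curve, so their classes vanish. Since the generic fibre is affine, the span of the divisor classes in $H^2(Z_k,\QQ)$ is a $\mu_k$-equivariant quotient of $A(\CC(u^{1/k}))\otimes\QQ$. By the theorem quoted above, only finitely many characters $t$ occur in these spaces.
\end{proof}

\begin{remark}
Theorems~\ref{ThmFactors} and~\ref{ThmPicard} fail over $\overline{\FF}_p$. For $n=p^k+1$, the curve $y^n=x(1-x)$ is supersingular, so its Jacobian is isogenous to a power of an elliptic curve. Characteristic zero enters the proof in Proposition~\ref{PropSequence}, where the maps $\xi_j$ respect the Hodge filtrations over $\ZZ_p$ and not only modulo $p$.
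\end{remark}

\begin{remark}
Our constants depend on the curves and functions, and not only on their genera and degrees. We do not know whether they can be chosen uniformly. We also leave open whether the linear bound of Theorem~\ref{ThmFactors} holds for $m\ge2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Aoki} N.~Aoki: Simple factors of the Jacobian of a Fermat curve and the Picard number of a product of Fermat curves. Amer.\ J.\ Math.\ 113 (1991), 779--833.

\bibitem{Cassels} J.~W.~S.~Cassels: An embedding theorem for fields. Bull.\ Austral.\ Math.\ Soc.\ 14 (1976), 193--198.

\bibitem{DI} P.~Deligne, L.~Illusie: Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham. Invent.\ Math.\ 89 (1987), 247--270.

\bibitem{ES} T.~Ekedahl, J.-P.~Serre: Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable. C.~R.\ Acad.\ Sci.\ Paris S\'er.~I 317 (1993), 509--513.

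\bibitem{KR} N.~Koblitz, D.~Rohrlich: Simple factors in the Jacobian of a Fermat curve. Canad.\ J.\ Math.\ 30 (1978), 1183--1205.

\bibitem{Mazur} B.~Mazur: Frobenius and the Hodge filtration (estimates). Ann.\ of Math.\ 98 (1973), 58--95.

\bibitem{MW} Mordell-Weil groups over unramified abelian extensions of function fields. Preprint (2026), arXiv:2612.22835.

\bibitem{OU} T.~Occhipinti, D.~Ulmer: Low-dimensional factors of superelliptic Jacobians. Eur.\ J.\ Math.\ 1 (2015), 279--285.

\bibitem{Raynaud} M.~Raynaud: Courbes sur une vari\'et\'e ab\'elienne et points de torsion. Invent.\ Math.\ 71 (1983), 207--233.

\bibitem{Ulmer} D.~Ulmer: On Mordell--Weil groups of Jacobians over function fields. J.\ Inst.\ Math.\ Jussieu 12 (2013), 1--29.

\bibitem{UZ} D.~Ulmer, Yu.~G.~Zarhin: Ranks of Jacobians in towers of function fields. Math.\ Res.\ Lett.\ 17 (2010), 637--645.

\bibitem{Zarhin} Yu.~G.~Zarhin: Endomorphisms of superelliptic Jacobians. Math.\ Z.\ 261 (2009), 691--707.
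\end{thebibliography}

\end{document}
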